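\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\bf P}}
\newcommand{\FF}{{\bf F}}
\newcommand{\wt}{\widetilde}
\title{Freeness of linear arrangements and splitting of logarithmic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An $r$-dimensional $\FF_q$-space of linear forms on $k^{n+1}$ defines
an arrangement $\cA$, which is a section of the arrangement $\cP$ of all
$\FF_q$-rational hyperplanes in $k^r$. Suppose that $\cA$ and its localizations
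have minimum size, and that $G$ is a set of hyperplanes satisfying a combinatorial
transversality condition. Our main result is that $\cA\setminus G$ is free
exactly when $\cP\setminus G$ is free. The second arrangement does not involve the
moduli of the first, so this proves Terao's conjecture along a large class of
one-parameter families, in every rank and every positive characteristic.
The proof extends the logarithmic bundle of $\cA\setminus G$ to a fixed reflexive
sheaf on $\PP^{r-1}$. We also classify the free and the locally free linear
arrangements defined over $\FF_{q^3}$. Exactly one of them is locally free without being
free, and its bundle has an indecomposable summand of rank two on $\PP^3$.
\end{abstract}

\section{Introduction}

Terao's conjecture asserts that, over a fixed field, the intersection lattice of
an arrangement decides whether it is free. Yuzvinsky \cite{yu} proved that
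freeness is an open condition among the arrangements with a given lattice.
Musta\c t\u a and Schenck \cite{ms} showed that the Poincar\'e polynomial of a
locally free arrangement is the Chern polynomial of its logarithmic bundle, and
observed that the conjecture is thus a splitting problem for vector bundles on
$\PP^n$. In a family with constant lattice, what must be excluded is that a split
bundle specializes to one that does not split.

For line arrangements the conjecture holds up to fourteen lines over any field
(Barakat and K\"uhne \cite{bk}) and up to twenty lines over ${\bf C}$ (Anghel and Stan
\cite{as}). On the other hand, Anghel, Anghel and Stan \cite{aas} found families of
non-free complex arrangements with constant lattice in which the generic splitting
type jumps. In positive characteristic the Frobenius supplies extra derivations.
Ziegler \cite{z} used it to show that freeness depends on the field, and Tsujie
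\cite{ts} recently used it to disprove the conjecture over $\FF_{121}$. His two
arrangements are reductions of a single arrangement at two primes of a number
field, and we know of no counterexample in a connected family over a field.

We do not settle the conjecture over ${\bf C}$, nor its version for arbitrary
connected families. We prove the version for families for a class of arrangements
in positive characteristic, with no bound on the rank, on the number of hyperplanes
or on the exponents. These are subarrangements of what finite geometers call linear
sets of minimum size (De Beule and Van de Voorde \cite{dv}, Jena and Van de Voorde
\cite{jv}). The basic example consists of all hyperplanes whose coefficients are
polynomials over $\FF_q$ of bounded degree in a parameter $t$. We show that, as long
as they are locally free, the logarithmic sheaves in such a family are restrictions
of one sheaf on a larger projective space to a moving linear subspace. By a form of
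Horrocks' theorem \cite{ho}, all of them split as soon as one does.

The use of Horrocks' theorem to prove freeness goes back to Yoshinaga \cite{yo1}, who
restricts to a hyperplane of the arrangement; see also \cite{ay}. Here the subspace
lies in no hyperplane of the large arrangement, and the difference in rank is
accounted for by Frobenius derivations.

Our second topic is what happens when the coefficients lie in the cubic extension
of $\FF_q$. In this case the free and the locally free linear arrangements can be
listed completely. We begin by fixing notation.

\section{Linear Arrangements}\label{sec:lin}

Let $k$ be a field containing $\FF_q$, let $V\simeq k^{n+1}$ and
$S={\rm Sym}(V^*)$. All arrangements are central; our reference is Orlik and Terao
\cite{ot}. For an arrangement $\cA$ in $V$ we write $L_\cA$ for the intersection
lattice, $\cA_X$ for the set of hyperplanes containing a subspace $X$, and
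$$D(\cA)=\{\theta\in{\rm Der}_kS \mid \theta(\alpha_H)\in\alpha_HS
\mbox{ for all } H\in\cA\},$$
graded so that the Euler derivation $\theta_E$ has degree one. The module
$\Omega^1(\cA)$ of logarithmic one forms and the module $D(\cA)$ are dual to each other
(\cite{ot}, Theorem 4.75), and we give $\Omega^1(\cA)$ the dual grading. In particular both
are reflexive, and $c_1(\wt{\Omega^1(\cA)})=|\cA|$. If $\cA\neq\emptyset$, then
$\Omega^1(\cA)\simeq\Omega^1_0(\cA)\oplus S(1)$, where $\Omega^1_0(\cA)$ is the
annihilator of $\theta_E$ and $S(1)$ is generated by any $d\alpha_H/\alpha_H$.

The arrangement is {\it free} if $D(\cA)$ is a free module, and {\it locally free}
if $\cA_X$ is free for every nonzero $X\in L_\cA$. Near a point of $V$, the module
$D(\cA)$ depends only on the hyperplanes through that point.

\begin{thm}[Musta\c t\u a and Schenck, \cite{ms}]\label{thm:ms}
An essential arrangement $\cA$ is locally free if and only if
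$\wt{\Omega^1(\cA)}$ is a vector bundle on $\PP^n$. In this case its Chern
polynomial is congruent to the Poincar\'e polynomial $\pi(\cA,t)$ modulo $t^{n+1}$.
\end{thm}

\begin{defn}
Let $U\subset V^*$ be an $\FF_q$-subspace of finite dimension $r$ which spans $V^*$
over $k$. The {\it linear arrangement} $\cA(U)$ is the set of kernels of the nonzero
elements of $U$.
\end{defn}

For $X\in L_{\cA(U)}$ put $U_X=\{u\in U\mid u|_X=0\}$. The essential arrangement
underlying $\cA(U)_X$ is the linear arrangement $\cA(U_X)$ in $V/X$. The {\it weight} of a
hyperplane $H$, or of a form $u\in U$ defining it, is $\dim_{\FF_q}U_H$.

Let $W={\rm Hom}_{\FF_q}(U,k)\simeq k^r$, with coordinate ring
$R={\rm Sym}(U\otimes_{\FF_q}k)$. The nonzero elements of $U$ define an arrangement
$\cP(U)$ in $W$, consisting of all $\FF_q$-rational hyperplanes. We identify $\cP(U)$
with the set of one-dimensional $\FF_q$-subspaces of $U$, so that
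$\cP(U')\subset\cP(U)$ for $U'\subset U$. Evaluation embeds $V$ in $W$ as a subspace
lying in no hyperplane of $\cP(U)$, and $\cA(U)$ is the trace of $\cP(U)$ on $V$.
This is dual to the description of linear sets as projections in \cite{lp}.

\begin{defn}\label{def:min}
The arrangement $\cA(U)$ has {\it minimum size} if there is a flat $X$ of rank $n$
with $\dim_{\FF_q}U_X=n$, and
$$|\cA(U)|=1+q^{r-n}+q^{r-n+1}+\cdots+q^{r-1}.$$
It is {\it minimal} if $\cA(U_X)$ has minimum size for every flat $X$ of positive rank.
\end{defn}

The name comes from \cite{dv}, where the right hand side is shown to be a lower bound for
linear sets having such a flat. Note that $|\cA(U)|=1$ is what is required when $n=0$.

\begin{defn}
A subset $G\subset\cP(U)$ is {\it transversal} if every $\FF_q$-subspace
$U'\subset U$ with $\cP(U')\subset G$ satisfies $U\cap kU'=U'$, where $kU'$ is the
span of $U'$ in $V^*$.
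\end{defn}

The elements of a transversal set have weight one, so we may also regard $G$ as a
subset of $\cA(U)$. Both minimality and transversality depend only on which subsets of
$U$ are linearly independent in $V^*$. We prove

\begin{mainthm}
Let $\cA(U)$ be minimal and let $G$ be transversal. Then $\cA(U)\setminus G$ is free
if and only if $\cP(U)\setminus G$ is free.
\end{mainthm}

Since $\cP(U)\setminus G$ does not see the embedding $U\subset V^*$, freeness is
constant when this embedding moves (Corollary~\ref{cor:terao}). For the cubic extension we
obtain

\begin{mainthm}
Up to a change of coordinates, exactly one linear arrangement $\cA(U)$ with
$U\subset\FF_{q^3}^{\,n+1}$ is locally free but not free. It lies in $\PP^3$, and
$\wt{\Omega^1_0}$ is the direct sum of $\cO(q^3)$ and an indecomposable bundle of
rank two.
\end{mainthm}

For commutative algebra we refer to \cite{e}, and for sheaves to \cite{h}. We often use the
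fact that a map of reflexive sheaves on a smooth variety which is an isomorphism in
codimension one is an isomorphism.

\section{Frobenius Derivations}\label{sec:frob}

By a {\it $q$-polynomial} we mean a polynomial $\sum f_iT^{q^i}$. Recall that elements
$a_1,\ldots,a_m$ of a field containing $\FF_q$ are independent over $\FF_q$ if and only
if the Moore determinant $\det(a_j^{q^i})_{0\le i<m,\,1\le j\le m}$ is nonzero.

Let $\theta_i$ be the derivation of $R$ with $\theta_i(u)=u^{q^i}$ for all $u\in U$. The
Moore determinant of a basis of $U$ is a defining polynomial of $\cP(U)$, so by Saito's
criterion $\theta_0,\ldots,\theta_{r-1}$ is a basis of $D(\cP(U))$. The dual basis
$\omega_0,\ldots,\omega_{r-1}$ of $\Omega^1(\cP(U))$ is characterized by
\begin{equation}\label{eq:du}
du=\sum_{i=0}^{r-1}u^{q^i}\omega_i\qquad\mbox{for all }u\in U.
\end{equation}
As $V$ is not contained in the polar locus, $\omega_i$ restricts to a rational
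form $\omega_i|_V$. We first show that this form is logarithmic, although many
hyperplanes of $\cP(U)$ may have the same trace on $V$.

\begin{lem}\label{lem:pres}
For every $\theta\in D(\cA(U))$ there are unique $f_0,\ldots,f_{r-1}\in S$ such that
$\theta(u)=\sum f_iu^{q^i}$ for all $u\in U$, and $f_i=\omega_i|_V(\theta)$. A sequence
$(f_i)$ arises in this way if and only if the map $u\mapsto\sum f_iu^{q^i}$ extends to
a $k$-linear map $V^*\to S$. In particular $\omega_i|_V\in\Omega^1_0(\cA(U))$ for $i\geq1$.
\end{lem}

\begin{proof}
The Moore determinant of a basis of $U$ is nonzero in $S$. Hence there is a unique
$q$-polynomial $P=\sum_{i<r}f_iT^{q^i}$ over the fraction field of $S$ with
$P(u)=\theta(u)$ on $U$, and (\ref{eq:du}) gives $f_i=\omega_i|_V(\theta)$. By Cramer's
rule the $f_i$ can have poles only along hyperplanes $H\in\cA(U)$.

Let $H$ have weight $w$, and write $\theta(\alpha_H)=c\,\alpha_H$. Then $P-cT$ vanishes on
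$U_H$. The product $\Pi=\prod_{u\in U_H}(T-u)$ is a $q$-polynomial, congruent to
$T^{q^w}$ modulo $\alpha_H$. Division of $q$-polynomials gives $P-cT=P_1\circ\Pi$, where
$P_1$ is a $q$-polynomial of degree less than $q^{r-w}$. Let $u_1,\ldots,u_{r-w}$ be
a basis of a complement of $U_H$ in $U$. These forms remain independent over $\FF_q$ modulo
$\alpha_H$, so the Moore determinant of the $\Pi(u_j)$ is a unit in
$S_{(\alpha_H)}$. Since $P_1(\Pi(u_j))=\theta(u_j)-cu_j\in S$, the coefficients of $P_1$ lie
in $S_{(\alpha_H)}$, and so do those of $P$. Thus $f_i\in S$.

Conversely, a $k$-linear extension of $u\mapsto\sum f_iu^{q^i}$ defines a derivation
$\theta$ with $\theta(u)\in uS$ for all $u\in U$. The last assertion holds because
$\theta_E$ corresponds to $(1,0,\ldots,0)$.
\end{proof}

\begin{lem}\label{lem:indep}
If $\cA(U)$ has a flat $X$ of rank $n$ with $\dim_{\FF_q}U_X=n$, then
$\omega_{r-n}|_V,\ldots,\omega_{r-1}|_V$ are linearly independent over $S$.
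\end{lem}

\begin{proof}
It suffices to show that a derivation $\theta\in D(\cA(U))$ with
$f_{r-n}=\cdots=f_{r-1}=0$ is a multiple of $\theta_E$. Choose a basis $x_1,\ldots,x_n$
of $U_X$ and $y\in U\setminus U_X$. Together they form a basis of $V^*$. After
subtracting $(\theta(y)/y)\,\theta_E$, which changes only $f_0$, we have $\theta(y)=0$.

Suppose that $\theta\neq0$. Put $\mathfrak p=(x_1,\ldots,x_n)$, and let $\nu$ be the
largest integer such that all $f_i$ lie in $\mathfrak p^\nu$. Then
$\theta(x_j)=\sum f_ix_j^{q^i}\in\mathfrak p^{\nu+1}$, and hence
$$\sum_{i<r-n}f_iu^{q^i}=\theta(u)\in\mathfrak p^{\nu+1}\qquad\mbox{for all }u\in U.$$
Let $u$ run through a basis of a complement of $U_X$. The Moore determinant of these
$r-n$ forms is not in $\mathfrak p$, and $\mathfrak p^{\nu+1}$ is primary. By Cramer's
rule all $f_i$ lie in $\mathfrak p^{\nu+1}$, a contradiction.
\end{proof}

We now turn to subarrangements of $\cP(U)$. In the next proposition $V$ plays no role, and
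$n$ is any integer with $0\le n<r$.

\begin{prop}\label{prop:M}
Suppose that $G\subset\cP(U)$ contains no $\cP(U')$ with $\dim U'=n+1$, and put
$\cB=\cP(U)\setminus G$. Let $F\subset D(\cB)$ be the free submodule generated by
$\theta_0,\ldots,\theta_{r-n-1}$, and let $M\subset\Omega^1(\cB)$ be its annihilator.
Then $M$ is reflexive of rank $n$, it is locally free wherever $D(\cB)$ is, and the sequence
$$0\longrightarrow F\longrightarrow D(\cB)\longrightarrow M^*\longrightarrow0$$
is exact. In particular $\cB$ is free if and only if $M$ is free.
\end{prop}

\begin{proof}
As the dual of $D(\cB)/F$, the module $M$ is reflexive of rank $n$. Let
$W^\circ\subset{\rm Spec}\,R$ be the open set on which $D(\cB)$ is locally free. Its
complement has codimension at least three, because $D(\cB)$ is reflexive. Put
$s=r-n-1$, and let $\Delta\subset W^\circ$ be the locus where
$\theta_0,\ldots,\theta_s$ are dependent in the fibre of $D(\cB)$. We claim that
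$\Delta$ is empty.

Locally $\Delta$ is defined by the maximal minors of an $(s+1)\times r$ matrix, so each of its
components has codimension at most $r-s=n+1$. For a point $x$ put
$U_x=\{u\in U\mid u(x)=0\}$. If $x\in\Delta$, then a nonzero $q$-polynomial of degree at
most $q^s$ vanishes at all $u(x)$, and so $\dim U_x\geq n+1$. Therefore $\Delta$ lies in a
finite union of $\FF_q$-rational subspaces of codimension $n+1$. If $\Delta\neq\emptyset$,
it must contain the generic point $x$ of one of them, and then $\dim U_x=n+1$.

By hypothesis some $u_0\in U_x$ defines a hyperplane of $\cB$. Let $u_1,\ldots,u_s$
be a basis of a complement of $U_x$. The forms $du_0/u_0,du_1,\ldots,du_s$ belong to
$\Omega^1(\cB)$. Their values on $\theta_0,\ldots,\theta_s$ at $x$ form a matrix with rows
$$(1,0,\ldots,0)\qquad\mbox{and}\qquad
(u_j(x),u_j(x)^q,\ldots,u_j(x)^{q^s}),\quad1\le j\le s.$$
Its determinant is the $q$-th power of the Moore determinant of the $u_j(x)$, which is not
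zero. This proves the claim.

Thus on $W^\circ$ the sheaf $D(\cB)/F$ is locally free, and it coincides with $M^*$.
Taking sections over $W^\circ$ recovers the three reflexive modules in the sequence, and
preserves exactness since $H^1(W^\circ,\cO)=0$. The last assertion follows.
\end{proof}

For $n=1$ the module $M$ is automatically free, and we get a known criterion; see
Yoshinaga \cite{yo2} and Palezzato and Torielli \cite{pt}.

\begin{cor}\label{cor:block}
If $\cB\subset\cP(U)$ meets $\cP(U')$ for every two-dimensional $U'\subset U$, then $\cB$
is free.
\end{cor}

\section{Splitting along a linear subspace}

Horrocks' criterion was extended to reflexive sheaves and hyperplanes by Abe and Yoshinaga
\cite{ay}. We need it for a subspace of arbitrary codimension, with no information on the
sheaf away from that subspace. The proof is Grothendieck's formal Lefschetz argument.

\begin{lem}\label{lem:horrocks}
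Let $M$ be a finitely generated, graded, reflexive $R$-module, and let
$\Lambda\subset\PP^{r-1}$ be a linear subspace of dimension at least two. If $\wt M$ is
locally free at the points of $\Lambda$ and $\wt M|_\Lambda$ is a direct sum of line
bundles, then $M$ is free.
\end{lem}

\begin{proof}
Let $I\subset R$ be the ideal of $\Lambda$ and $\mathcal I=\wt I$. For a finitely generated graded module $N$
consider the natural maps
$$N_j\longrightarrow\varprojlim_m H^0\bigl((\wt N/\mathcal I^m\wt N)(j)\bigr).$$
They are bijective if $N$ is free: the ring $R/I^m$ has depth at least two, and
$(R/I^m)_j=R_j$ for $m>j$. The right hand side is the space of sections of the completion of
$\wt N(j)$ along $\Lambda$, so it is left exact in $N$ (\cite{h}, II.9). A reflexive module
is the kernel of a map of free modules, and therefore the maps are bijective for $N=M$.

The sheaf $\mathcal I^m\wt M/\mathcal I^{m+1}\wt M$ is a direct sum of copies of
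$\wt M|_\Lambda(-m)$. Since $\dim\Lambda\geq2$, none of its twists has first cohomology.
Hence the maps in the inverse system are surjective, and $M$ surjects onto the free module
$\bigoplus_jH^0(\wt M|_\Lambda(j))$. Lifting a homogeneous basis, we obtain a map $L\to M$ from
a graded free module which is an isomorphism at the points of $\Lambda$. Every divisor in
$\PP^{r-1}$ meets $\Lambda$, so this map is an isomorphism in codimension one, and thus an
isomorphism.
\end{proof}

\section{Freeness in Families}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\cA=\cA(U)$ be minimal, let $G$ be transversal, and put $\cB=\cP(U)\setminus G$.
Then $\cA\setminus G$ is free if and only if $\cB$ is free. In this case the exponents of
$\cB$ are those of $\cA\setminus G$ together with $q,q^2,\ldots,q^{r-n-1}$.
\end{thm}

\begin{proof}
We use induction on $n$. If $r=n+1$, then $V=W$ and there is nothing to prove, so let
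$r>n+1$. If $n=0$, the only hyperplane has weight $r>1$. Then $G=\emptyset$, and the
assertion is clear. Assume from now on that $n\geq1$.

The set $G$ contains no $\cP(U')$ with $\dim U'=n+1$. Indeed, by transversality the members
of a complete flag in such a $U'$ would have distinct spans over $k$. Then $kU'=V^*$,
so $U'=U$ and $r=n+1$. Thus Proposition~\ref{prop:M} applies, and gives a reflexive module $M$
of rank $n$. It also follows that $\cA\setminus G\neq\emptyset$.

Suppose that one of the arrangements $\cA\setminus G$ and $\cB$ is free. We claim that
$\wt M$ is locally free along $\PP(V)\subset\PP(W)$ and that
\begin{equation}\label{eq:restr}
\wt M|_{\PP(V)}\simeq\wt{\Omega^1_0(\cA\setminus G)}.
\end{equation}

Let $X\neq0$ be a flat of $\cA$ of positive rank, and put $G_X=G\cap\cP(U_X)$. Then
$\cA(U_X)$ is minimal of smaller rank, and $G_X$ is transversal for it. Localizations of
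free arrangements are free, so one of $\cA(U_X)\setminus G_X$ and $\cP(U_X)\setminus G_X$ is
free. By induction both are. Now let $x$ be a point of $\PP(V)$, and let $X$ be the smallest
flat of $\cA$ containing it. The hyperplanes of $\cB$ through $x$ are exactly those of
$\cP(U_X)\setminus G_X$. Hence $D(\cB)$ is locally free at $x$, and by Proposition~\ref{prop:M}
so is $M$.

Since $\Omega^1(\cB)\subset\Omega^1(\cP(U))$, we have
$$M\subset R\,\omega_{r-n}\oplus\cdots\oplus R\,\omega_{r-1},$$
with equality away from the hyperplanes of $G$. By Lemma~\ref{lem:pres}, each $\omega\in M$
restricts to an element of $\Omega^1_0(\cA)$. A hyperplane of $\cA$ belonging to $G$ has weight one, so
its generic point lies on no hyperplane of $\cB$, and $\omega|_V$ is regular at this
point. Therefore $\omega|_V\in\Omega^1_0(\cA\setminus G)$. This defines a map from the left
hand side of (\ref{eq:restr}) to the right hand side. By Lemma~\ref{lem:indep} it is an
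isomorphism at the generic point of $\PP(V)$.

The two sides have the same first Chern class: by Proposition~\ref{prop:M} and
Definition~\ref{def:min},
$$c_1(\wt M)=|\cB|-\sum_{i=0}^{r-n-1}q^i=\sum_{i=r-n}^{r-1}q^i-|G|=|\cA\setminus G|-1.$$
So the determinant of our map is a nonzero constant, and the map is an isomorphism in
codimension one. Both sides are reflexive, and the claim follows.

If $\cB$ is free, then $M$ is free, and (\ref{eq:restr}) shows that the sheaf of
$\Omega^1_0(\cA\setminus G)$ splits. A reflexive module is the module of twisted global sections
of its sheaf, so $\cA\setminus G$ is free.

Conversely, let $\cA\setminus G$ be free. If $n=1$, then $M$ is reflexive of rank one, hence free.
If $n\geq2$, then $M$ is free by (\ref{eq:restr}) and Lemma~\ref{lem:horrocks}. In both
cases $\cB$ is free by Proposition~\ref{prop:M}. The statement about exponents follows from
(\ref{eq:restr}) and the exact sequence in that proposition.
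\end{proof}

\begin{rem}
To obtain (\ref{eq:restr}) we used only the freeness of the proper localizations. So
for $n\geq1$ and $r>n+1$, whenever $\cA\setminus G$ is locally free its logarithmic bundle extends to
the reflexive sheaf $\wt M$ on $\PP^{r-1}$, which depends only on $n$ and $G\subset\cP(U)$.
\end{rem}

Next we describe the families to which the theorem applies. Fix positive integers
$h_0,\ldots,h_n$ with sum $r$, and coordinates $x_0,\ldots,x_n$ on $V$. Call $t\in k$
{\it admissible} if it is transcendental over $\FF_q$, or algebraic of degree at least
$r-n$. For such $t$ put
$$U_t=\Bigl\{\sum_{j=0}^na_j(t)x_j\ \Big|\ a_j\in\FF_q[T],\ \deg a_j<h_j\Bigr\},
\qquad\cA_t=\cA(U_t).$$
Over finite fields these are the linear sets of \cite{jv}. Since $h_j-1\leq r-n-1$,
every $U_t$ is identified with the $r$-dimensional space $U$ of sequences
$(a_0,\ldots,a_n)$. If $h_0\geq2$ and $n\geq1$, the hyperplanes defined by $x_0$, $x_1$,
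$x_0+x_1$ and $tx_0+x_1$ have cross ratio $t$, so the family $\cA_t$ is not projectively trivial.

\begin{lem}\label{lem:height}
For admissible $t$ the arrangement $\cA_t$ is minimal, and the subsets of $U$ which are
linearly independent in $V^*$ do not depend on $t$ or on $k$.
\end{lem}

\begin{proof}
The determinant of $n+1$ elements of $U$ is a polynomial of degree at most
$\sum(h_j-1)=r-n-1$, so it vanishes at $t$ only if it is zero. This gives the second
assertion, and for the first we may assume that $t$ is transcendental.

The hyperplanes correspond to the sequences $(a_j)\in U$ without common factor, up to
$\FF_q^*$. The sum of the M\"obius function over the monic polynomials of degree $e$ equals $1$
for $e=0$, equals $-q$ for $e=1$, and vanishes for $e\geq2$. Hence
$$|\cA_t|=\frac{(q^r-1)-q(q^{r-n-1}-1)}{q-1}=1+q^{r-n}+\cdots+q^{r-1}.$$
The $n$ forms $x_j-t^{h_{j-1}-1}x_{j-1}$ belong to $U_t$ and define a flat $X$ of rank $n$.
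Evaluation at the point of $X$ with $x_0=1$ maps $U_t$ onto the polynomials in $t$ of degree
less than $r-n$. Its kernel therefore has dimension $n$, and $\cA_t$ has minimum size.

Finally, $U$ is the space of sections of the bundle $\bigoplus\cO(h_j-1)$ on the projective
line over $\FF_q$. For any flat $X$, the space $U_X$ is the space of sections of the subbundle
which it generically generates. This subbundle is a sum of line bundles of nonnegative
degree. Thus $\cA(U_X)$ is an arrangement of the same kind, and it has minimum size.
\end{proof}

\begin{cor}\label{cor:terao}
Let $G\subset\cP(U)$ be transversal for one admissible $t$. Then the arrangements
$\cA_t\setminus G$, for all admissible $t$ in all fields containing $\FF_q$, have the same
intersection lattice. If one of them is free, then all of them are.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:height} and Theorem~\ref{thm:main}. The freeness of
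$\cP(U)\setminus G$ is not affected by field extension.
\end{proof}

We do not claim that every realization of this lattice has the form $\cA_t\setminus G$ with $t$
admissible. The next example shows that transversal sets are plentiful, and that the
question decided by the corollary is not a trivial one.

\begin{exm}\label{ex:three}
Let $n\geq2$ and $h_n=1$. Put $y=x_n$ and write $U=U_1\oplus\FF_qy$, where $U_1$ consists of the forms
not involving $y$. Choose any decomposition $U_1=U_0\oplus\FF_qz$ and any three sets
$$C_1\subset z+U_0,\qquad C_2\subset y+U_0,\qquad C_3\subset y+\FF_q^*z+U_0,$$
subject only to the elements of $C_1$ having weight one. Put
$$G=C_1\cup C_2\cup\bigl((y+\FF_q^*z+U_0)\setminus C_3\bigr).$$
If $\cP(U')\subset G$, then $U'\cap U_0=0$, so $U'\cap U_1$ is zero or is spanned by an
element of $C_1$. As the coefficient of $y$ in an element of $U$ lies in $\FF_q$, it follows
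that $U\cap kU'=U'$. So $G$ is transversal.

Let $g_i\in R$ be the product of the forms in $C_i$, and let $\Pi=\prod_{u\in U_0}(T-u)$.
By Saito's criterion, $D(\cB\setminus C_3)$ has the basis
$$\theta_0,\ldots,\theta_{r-3},\qquad
\eta_1=\frac{\Pi(z)}{g_1}\,\partial_z,\qquad\eta_2=\frac{\Pi(y)}{g_2}\,\partial_y.$$
The form $y+cz+u\in C_3$ divides $\Pi(y)+c\,\Pi(z)$. Hence $a\eta_1+b\eta_2$ is tangent
to its kernel exactly when this form divides $bg_1-ag_2$. We conclude that $D(\cB)$ is the
direct sum of a free module and the module of syzygies of $g_1,g_2,g_3$. Therefore, for every admissible
$t$, the arrangement $\cA_t\setminus G$ is free if and only if the ideal
$(g_1,g_2,g_3)\subset R$ has projective dimension at most one. When the three sets lie in three
pencils, syzygy modules of this shape describe the triangular arrangements of Marchesi and Vall\`es
\cite{mv}. Here no concurrency is required.
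\end{exm}

\begin{rem}
In Theorem~\ref{thm:main} it is not enough that the elements of $G$ have weight one. Take $q=3$, $n=1$ and
$h_0=h_1=2$. Then $U$ is the space of $2\times2$ matrices over $\FF_3$, and the invertible matrices have
weight one. Let $G=\cP(U')$, where $U'$ is a subfield with nine elements. Then
$\cA_t\setminus G$ is free, since it has rank two. But $\cP(U)\setminus G$ has as a localization
Ziegler's non-free arrangement of nine lines over $\FF_3$ \cite{z}.
\end{rem}

\section{Locally free arrangements over the cubic extension}

In this section $Q=q^3$, the field $k$ contains $\FF_Q$, and
$U\subset\FF_Q^{\,n+1}\subset V^*$. The pairs formed by an $\FF_Q$-vector space and a spanning
$\FF_q$-subspace are representations of a species of type $G_2$. By the theorem of Dlab and Ringel
\cite{dr}, the indecomposable representations of such a species correspond bijectively, through their
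dimension vectors, to the six positive roots. Four of them are inclusions of a spanning subspace,
so every pair is a direct sum of copies of
$$E_i=(\FF_Q,\mbox{ a subspace of dimension }i),\quad i=1,2,3,
\qquad\mbox{and}\qquad E_4=(\FF_Q^{\,2},\{(a,a^q)\}).$$
Among the pairs with dimensions $(2,3)$, the pair $E_4$ is distinguished from $E_1\oplus E_2$ by
having all its weights equal to one. The linear set of $E_4\oplus E_4$ is known as the one of
pseudoregulus type \cite{mpt}.

\begin{prop}\label{prop:pseudo}
If $\cA$ is the arrangement of $E_4\oplus E_4$, then
$$D(\cA)\simeq S(-1)\oplus S(-q^3)\oplus N,$$
where $N$ has rank two and is not free.
\end{prop}

\begin{proof}
In suitable coordinates $U$ consists of the forms $a_1x_1+a_2x_2+a_1^qy_1+a_2^qy_2$ with
$a_1,a_2\in\FF_Q$. An $\FF_q$-linear map $U\to S$ has a unique expansion in the six functions
$a_j$, $a_j^q$, $a_j^{q^2}$. It extends $k$-linearly to $V^*$ if and only if the coefficients of
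$a_1^{q^2}$ and $a_2^{q^2}$ vanish. By Lemma~\ref{lem:pres}, $D(\cA)$ is therefore the module of sequences
$(f_0,\ldots,f_5)$ such that
$$f_1y_j^q+f_2x_j^{q^2}+f_4y_j^{q^4}+f_5x_j^{q^5}=0\qquad\mbox{for }j=1,2.$$
The coefficients $f_0$ and $f_3$ are unconstrained, which gives the decomposition, with an exact sequence
$$0\to N\to S(-q)\oplus S(-q^2)\oplus S(-q^4)\oplus S(-q^5)\to S^2\to C\to0.$$
The matrix drops rank exactly where $(x_1^{q^2},x_2^{q^2})$ and $(y_1^q,y_2^q)$ are multiples
of one and the same nonzero $\FF_Q$-rational vector. So the support of $\wt C$ is a union of $Q+1$
disjoint lines in $\PP^3$.

If $N$ were free, then $C$ would have depth at least two by the Auslander--Buchsbaum formula,
and so $C=\bigoplus_jH^0(\wt C(j))$. This is a direct sum of $Q+1$ nonzero graded modules, whereas $C$ has
two generators.
\end{proof}

\begin{thm}\label{thm:cubic}
Let $U\subset\FF_Q^{\,n+1}$ be the direct sum of $m_i$ copies of $E_i$, for $1\le i\le4$.
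Then $\cA(U)$ is free if and only if $m_2+3m_4\leq5$. It is locally free but not free if and only if
$U\simeq E_4\oplus E_4$. In that case $\wt{\Omega^1_0}$ is the direct sum of $\cO(q^3)$ and an
indecomposable bundle of rank two on $\PP^3$.
\end{thm}

\begin{proof}
Suppose that $m_2+3m_4\leq5$, and first that $m_1=0$. Then $U$ has codimension $m_2+3m_4$ in
$\FF_Q^{\,n+1}$ over $\FF_q$, so it meets every two-dimensional $\FF_Q$-subspace nontrivially.
Corollary~\ref{cor:block}, applied with $\FF_Q$ in place of $\FF_q$, shows that $\cA(U)$ is free.

Adding a summand $E_1$ preserves freeness. Indeed, let $U=U'\oplus\FF_qy$. By Lemma~\ref{lem:pres}
each $\theta\in D(\cA(U'))$ is given on $U'$ by a $q$-polynomial $P$, and the rule $\theta(y)=P(y)$
extends it to an element of $D(\cA(U))$. By Saito's criterion the extensions of a basis, together with
$\prod_{u\in U'}(y-u)\,\partial_y$, form a basis of $D(\cA(U))$.

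For the converse we show that $E_2^{\oplus3}$ has a localization isomorphic to $E_4$. Choose
$t\in\FF_Q\setminus\FF_q$ and put $J=\FF_q+\FF_qt$, so that $E_2=(\FF_Q,J)$. The space
$$U''=\{(z_0,z_1,z_2)\in J^3\mid z_0+tz_1+t^2z_2=0\}$$
has dimension three over $\FF_q$. For $\lambda\in\FF_Q\setminus\FF_q$ the space
$J\cap\lambda^{-1}J$ has dimension one. So if both $z$ and $\lambda z$ lie in $J^3$, then $z$ is a
multiple of a vector in $\FF_q^3$, and no nonzero vector of this kind lies in $U''$. Hence all weights
of $U''$ are one. It follows that $U''$ spans a plane and is isomorphic to $E_4$.

If $m_2+3m_4\geq6$, we conclude that $U_X\simeq E_4\oplus E_4$ for some flat $X$. By
Proposition~\ref{prop:pseudo} the arrangement $\cA(U)$ is not free, and it is not locally free unless $X=0$.
On the other hand, in rank at most three we have $m_2+2m_4\leq3$, and so $m_2+3m_4\leq4$. Thus all
proper localizations of the arrangement of $E_4\oplus E_4$ are free. By Theorem~\ref{thm:ms} the sheaf
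$\wt N$ is a bundle. It does not split, since $N$ is reflexive and not free.
\end{proof}

\begin{exm}
We compute the Chern classes of $\wt{N^*}$. The arrangement $\cA$ of $E_4\oplus E_4$ has
$1+q+\cdots+q^5$ planes. Consider three $\FF_q$-independent vectors $(a_1,a_2)$ which span $\FF_Q^{\,2}$. The
corresponding forms are independent over $k$, since otherwise the unique relation among the three vectors would be
defined over $\FF_q$. So $\dim U_X=2$ for all flats $X$ of rank two, with the exception of $Q+1$ flats
with $\dim U_X=3$. Each exceptional flat contributes $q^2+q$ to the coefficient of $t^2$ in $\pi(\cA,t)$,
while the flats of $\cP(U)$ which it replaces contribute $q(q^2+q+1)$. Thus
$$\pi(\cA,t)\equiv\prod_{i=0}^5(1+q^it)-q^3(q^3+1)\,t^2\pmod{t^3},$$
and Theorem~\ref{thm:ms} gives
$$c_t(\wt{N^*})=1+(q+q^2+q^4+q^5)\,t+(q^5+q^6+q^7+q^9)\,t^2.$$
For $q=2$ we obtain $63$ planes over $\FF_8$, and $\wt{N^*}(-27)$ has $c_1=0$ and $c_2=7$.

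A rank two bundle is self-dual up to twist. By Horrocks' theorem and Serre duality, both intermediate
cohomology modules of $\wt N$ are therefore nonzero. Hence $D(\cA)$ and $\Omega^1(\cA)$ both have projective
dimension two, and $\cA$ lies outside the two classes of locally free arrangements whose
resolutions are given in \cite{ms}.
\end{exm}

\end{document}
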